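\documentclass[twocolumn,amsmath,amssymb,prd,nofootinbib]{revtex4}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\vev}[1]{\langle #1 \rangle}

\begin{document}
\sloppy

\title{Electric charge catalysis on calorons:\\ an anomaly sum rule and the strong-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the imaginary electric charge which a uniform magnetic field $B$ induces on a caloron in a gas of massless quarks. So far this charge has been known only from lattice data for one $SU(2)$ solution. For $SU(N)$ calorons of any topological charge $k$ and any orientation we show that it equals $2ikT$ times the distance, measured along the field, between the center of the topological charge and the center of the quark zero modes. The remainder decays as $e^{-\sqrt{2B}/T}$ times a power of $B$. We also show that in a sufficiently strong field every such caloron lowers the fluctuations of charge, with the connected quark diagram included. For $k=1$ the saturation values of the charge and of its variance are reduced to explicit one-dimensional integrals. For an $SU(2)$ caloron with well separated monopoles we find the charge at any field strength. With the parameters of the lattice calculation its initial slope is $7.9$, while the published fit gave $8\pm2$.
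\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The lowest Landau level of massless fermions has a definite spin, and this ties their vector and axial currents together. A well-known consequence is the Chiral Separation Effect \cite{CSE,BasarDunne}. Another one, called charge catalysis, was found by Bruckmann, Buividovich and Sulejmanpasic \cite{BBS}. They showed that $SU(2)$ quarks in a magnetic field $B$, a parallel uniform chromomagnetic field $F\tau_3$ and a constant potential $A_0=v\tau_3/2$ have, in the lowest Landau level, the charge density
\begin{equation}
\label{bbs}
 \frac{iv}{(2\pi)^2}\left(|B+F|-|B-F|\right).
\end{equation}
Since this charge is imaginary, its square contributes negatively to charge fluctuations.

The counting of levels behind (\ref{bbs}) requires commuting fields. The configurations which naturally combine a chromomagnetic field with a holonomy are calorons \cite{KvB,KvBN}, and they are neither Abelian nor uniform. In \cite{BBS} one $SU(2)$ caloron was therefore treated numerically. The charge grew linearly with $B$ and then appeared to saturate, and only its square, that is, the disconnected diagram, entered the estimate of fluctuations in a caloron gas. Analytic results exist for the zero modes \cite{zero} and the determinant \cite{GS} of a caloron at $B=0$, for a constant holonomy at $B\neq0$ \cite{AnberUnsal}, and for the spectrum of an instanton in a magnetic field in limiting cases \cite{BDK}. We are not aware of an analytic calculation of the induced charge on a caloron.

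In this paper we give such a calculation. For an $SU(N)$ caloron of topological charge $k$ at temperature $T=1/\beta$ we obtain
\begin{gather}
\label{main}
 Q = 2ikT\,(X_q-X_0)+Q_{\rm gap},\\
\label{gapbound}
 |Q_{\rm gap}|\le K\,(B/T^2)^p\,e^{-\sqrt{2B}/T}\qquad (B\ge T^2).
\end{gather}
Here $X_q$ and $X_0$ are the coordinates along the field of the centers of the topological charge density and of the zero mode density. The constants $K$ and $p$ do not depend on $B$. The field strength of the caloron need not be small or slowly varying, and no lowest Landau level approximation is made. We then show that $X_0$ increases strictly with the imaginary chemical potential, which fixes the sign of the connected diagram, and we calculate $X_0$ at $B\to\infty$ for all calorons with $k=1$.

Several ingredients are known. The squared Dirac operator in a self-dual field reduces to scalar operators \cite{BCCL}, and this remains true in a magnetic field \cite{BDK}. We use the local form of the index theorem \cite{Callias}, which also determines supersymmetric monopole determinants on $R^3\times S^1$ \cite{PS}. The first term of (\ref{main}) is a noncompact analogue of the variation formula for holomorphic analytic torsion \cite{torsion}. The new observation is that in a magnetic field the quark determinant differs from this torsion only by the determinant of a heavy scalar, which is almost insensitive to the chemical potential.

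The paper proceeds as follows. In Section \ref{sec:mech} we derive (\ref{main}) and (\ref{gapbound}), and in Section \ref{sec:fluct} we turn to charge fluctuations. Section \ref{sec:unit} treats calorons of unit charge. We find their strong-field limit in Subsections \ref{subsec:strong} and \ref{subsec:profile}, consider large $SU(2)$ calorons at arbitrary $B$ in Subsection \ref{subsec:large}, and compare with the data of \cite{BBS} in Subsection \ref{subsec:lattice}.

\section{Charge catalysis in self-dual fields: mechanism}
\label{sec:mech}

\subsection{The squared Dirac operator and its gap}
\label{subsec:gap}

Let us consider one flavor of massless quarks in the fundamental representation, antiperiodic in $x_0\in[0,\beta]$, at imaginary chemical potential $\mu=iz$. The magnetic field is $B>0$ along $x_3$, with the quark charge absorbed into $B$. The $SU(N)$ field $A_\mu$ is smooth, Hermitian, periodic and self-dual,
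\begin{equation}
 F_{0j}=F_j\equiv\tfrac12\epsilon_{jkl}F_{kl}.
\end{equation}
The anti-self-dual case follows by the reflection $x_3\to-x_3$, which preserves $B$ and $Q$ and so reverses the sign of the first term in (\ref{main}).

We assume that outside some ball the field is static and diagonal, up to terms which decay exponentially together with their derivatives. There
\begin{equation}
\label{asym}
 A_0={\rm diag}(v_l+\varphi_l),\qquad F_j=-{\rm diag}(\partial_j\varphi_l),
\end{equation}
where the $v_l$ are constants and the $\varphi_l=O(r^{-2})$ are harmonic, with $\sum_l\varphi_l=0$. This is the far field of calorons with distinct holonomy eigenvalues and no net magnetic charge \cite{KvB,KvBN,BvB}. We also assume that
\begin{equation}
 \delta=\min_{n,l}|(2n+1)\pi T-z-v_l|>0 .
\end{equation}
For $SU(2)$ with $0<v<2\pi T$ this holds at $z=0$.

With $\pi_\mu=-i\partial_\mu-A_\mu-A^{\rm em}_\mu-z\delta_{\mu0}$ we define $a=\pi_1+i\pi_2$ and $c=\pi_3+i\pi_0$. Self-duality gives
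\begin{equation}
 [a,c]=0,\quad [a,a^\dag]=2(B+F_3),\quad [c,c^\dag]=-2F_3 .
\end{equation}
The Weyl operator and its squares are therefore
\begin{gather}
 \D=\vec\sigma\cdot\vec\pi+i\pi_0=\begin{pmatrix}c&a^\dag\\ a&-c^\dag\end{pmatrix},\nonumber\\
\label{squares}
 \Delta=\D^\dag\D=\begin{pmatrix}H_\up&0\\0&H_\dn\end{pmatrix},\quad
 \Delta'=\D\D^\dag=\Delta-2\vec\sigma\cdot\vec F,
\end{gather}
where, with $H=\pi_\mu\pi_\mu$,
\begin{align}
 H_\up&=a^\dag a+c^\dag c=H-B,\nonumber\\
 H_\dn&=aa^\dag+cc^\dag=H+B .
\end{align}
In particular $H_\dn=H_\up+2B\ge2B$.

The operator $H_\up$ also has a gap. Since $H_\up\ge c^\dag c=\pi_0^2+\pi_3^2+F_3$, both $\Delta$ and $\Delta'$ are bounded below by the potential
\begin{equation}
 U(\vec x)=\min{\rm spec}\,\pi_0^2(\vec x)-3\max_{x_0}\|\vec\sigma\cdot\vec F\| .
\end{equation}
It does not depend on $B$ and exceeds $\delta^2/2$ outside a ball, so the spectra below $\delta^2/2$ are discrete. A zero mode of $H_\up$ would be annihilated by $a$ and $c$. It would vanish on every cylinder $x_\perp={\rm const}$ with large $|x_\perp|$, since $c^\dag c>0$ there, and hence everywhere by unique continuation.

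Thus $G=\Delta^{-1}={\rm diag}(G_\up,G_\dn)$ is bounded, and
\begin{equation}
 P=1-\D G\D^\dag
\end{equation}
projects onto the finitely many zero modes $\psi$ of $\D^\dag$. We write $\rho(x)=\tr\vev{x|P|x}$ for their density. For a bounded real function $f(\vec x)$ we have $\|\D^\dag e^f\psi\|=\||\nabla f|e^f\psi\|$, and therefore
\begin{equation}
\label{agmon}
 \int d^4x\,\left(U-|\nabla f|^2\right)e^{2f}|\psi|^2\le0 .
\end{equation}
Taking for $f$ truncations of $\delta|\vec x|/2$ shows, as usual \cite{decay}, that $\int e^{\delta|\vec x|}|\psi|^2$ is bounded uniformly in $B$.

\subsection{Charge density and the axial current}
\label{subsec:local}

At small quark mass $m$ the determinant is a $\mu$-independent power of $m$ times $\det(\Delta+m^2)$. Because of the gap we can set $m=0$ in the second factor. The charge density $j_0$ is the derivative of the logarithm of the determinant with respect to a local chemical potential. In the proper time representation
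\begin{equation}
\label{defj}
 ij_0(x)=\int_0^\infty dt\,\Tr\left[\frac{\delta\Delta}{\delta z(x)}\,e^{-t\Delta}\right].
\end{equation}
We will see in the next Subsection that no ultraviolet subtraction is needed. Let us introduce
\begin{equation}
 h=\tr\vev{x|e^{-tH}|x},\qquad I_\mu=\tr\vev{x|\{\pi_\mu,e^{-tH}\}|x}
\end{equation}
and the combinations
\begin{align}
 C_\up&=2\,{\rm Re}\,\tr\vev{x|ic\,e^{-tH_\up}|x}=e^{tB}(\partial_3h-I_0),\nonumber\\
 C_\dn&=2\,{\rm Re}\,\tr\vev{x|ic^\dag e^{-tH_\dn}|x}=e^{-tB}(\partial_3h+I_0).
\end{align}
Only the diagonal blocks of $\delta\Delta$ contribute to (\ref{defj}). With $\delta c=-i\,\delta z$ we find
\begin{equation}
\label{jC}
 ij_0=\int_0^\infty dt\,(C_\up-C_\dn).
\end{equation}

The axial current is made of the same two quantities. For a real $f(\vec x)$ of compact support, the relation $\Delta'e^{-t\Delta'}=\D e^{-t\Delta}\D^\dag$ gives
\begin{equation}
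\label{super}
 \frac{d}{dt}\Tr f\left(e^{-t\Delta'}-e^{-t\Delta}\right)
 =\Tr\left[i\,\partial_jf\,\sigma_j\D e^{-t\Delta}\right].
\end{equation}
The trace on the left tends to $\int f\rho$ at $t\to\infty$. At $t\to0$ the standard heat kernel expansion \cite{heat} gives $\int fq$, where $q=\tr F_jF_j/4\pi^2$ is the topological charge density. The term linear in $B$ drops out because $\tr F_3=0$. Integrating the real part of (\ref{super}) over $t$ we obtain the anomaly equation
\begin{gather}
\label{anomaly}
 \int dx_0\,\partial_jW_j=2\int dx_0\,(q-\rho),\\
 W_j=2\,{\rm Re}\int_0^\infty dt\,\tr\vev{x|i\sigma_j\D e^{-t\Delta}|x}.\nonumber
\end{gather}
The diagonal entries of $\sigma_3\D$ are $c$ and $c^\dag$, so that $W_3=\int dt\,(C_\up+C_\dn)$. Comparison with (\ref{jC}) yields the exact identity
\begin{equation}
\label{split}
 ij_0=W_3+R,\qquad R=-2\int_0^\infty dt\,C_\dn .
\end{equation}
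The first term is controlled by the anomaly. The second involves only $H_\dn$, which describes a scalar with squared mass at least $2B$.

\subsection{Densities far from the caloron}
\label{subsec:far}

In order to integrate (\ref{split}) we need the tails of the densities. Let $\mathcal O$ be one of $j_0$, $W_j$, $R$, and let $x$ lie at a large distance $r$ from the region where the field is non-Abelian. Then
\begin{equation}
\label{far}
 \mathcal O(x)=\sum_l\left[o(\zeta_l)+o^j(\zeta_l)\,\partial_j\varphi_l\right]+O(\varepsilon),
\end{equation}
where $\zeta_l=z+v_l+\varphi_l(\vec x)$ and $o(\zeta)$ is the density for one color in a constant potential $\zeta$. The quantity $\varepsilon$ is the maximum of $|\partial\partial\varphi|+|\partial\varphi|^2$ within distance $r/2$ of $x$, plus a term exponentially small in $r$. For a fixed caloron $\varepsilon=O(r^{-4})$. This is the derivative expansion for a gapped operator. We derive it here because we will need the dependence of its constants on $B$.

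Let $\mathcal H$ be $H_\up$ or $H_\dn$, with ${\rm Re}\,\mathcal H\ge g^2>0$. If $|\nabla f|\le g/2$, then ${\rm Re}\,(e^f\mathcal He^{-f})\ge3g^2/4$, and hence \cite{decay}
\begin{equation}
 \|e^fe^{-t\mathcal H}e^{-f}\|\le e^{-3g^2t/4}.
\end{equation}
By interior parabolic estimates, for $t\ge1/B$ the heat kernel and its covariant derivatives are bounded by a constant times $\exp(-3g^2t/4-g|\vec x-\vec y|/2)$. For $t\le1/B$ they obey the usual Gaussian bounds. Changing the field at distances of order $r$ from $x$ therefore changes $\mathcal O(x)$ by an exponentially small amount.

Near $x$ we use the radial gauge for the spatial components. The potential at $y$ is then the constant $\zeta_l$, plus a term linear in $y-x$ and in $\partial\varphi_l(x)$, plus $O(\varepsilon|y-x|^2)$. We cut off the non-constant part smoothly at $|\vec y-\vec x|\sim r/2$ and iterate Duhamel's formula twice. The terms of order zero and one give the sum in (\ref{far}). The rest is $O(\varepsilon)$, since the decay of the kernels absorbs all powers of $y-x$ and $t$.

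Small $t$ requires a separate remark. We expand the kernel in the number $n$ of windings around the time circle. Terms with $n\ne0$ carry a factor $e^{-n^2\beta^2/4t}$ and are harmless. For $n=0$ we can use the four-dimensional radial gauge, in which the unperturbed kernel is independent of color. The term linear in $F$ then drops out of the color trace. The remaining part of $\partial_jh$ or $I_\mu$ is of order $t^{-5/2}(tF)^2$, which is integrable. This argument applies at every $x$, and so it also shows that (\ref{defj}) is finite.

For $R$ the same steps apply at complex $z$. Indeed, ${\rm Re}\,H_\dn(z)=H_\dn({\rm Re}\,z)-({\rm Im}\,z)^2$, so that for $B\ge T^2$ we can take $g=T$ throughout the strip
\begin{equation}
\label{strip}
 |{\rm Im}\,z|\le\sqrt{2B}-T .
\end{equation}
In units of the magnetic length $B^{-1/2}$, the field strength, its covariant derivatives and ${\rm Im}\,z$ are bounded uniformly in $B$. The parabolic and Gaussian estimates are therefore uniform in these units, and the remaining integrals over distances and proper times produce only powers of $B/T^2$. Thus $R$ is analytic in the strip, and $R$ and all constants in its expansion (\ref{far}) are bounded there by a power of $B/T^2$.

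Finally, in a constant potential
\begin{gather}
\label{const}
 I_0=\frac{B\,S(t,\zeta)}{2\pi\sinh tB},\\
 S(t,\zeta)=\frac{T}{\sqrt{4\pi t}}\sum_np_ne^{-tp_n^2},\quad p_n=(2n+1)\pi T-\zeta.\nonumber
\end{gather}
Poisson resummation gives, for $|\zeta|<\pi T$,
\begin{equation}
\label{intS}
 \int_0^\infty dt\,S=\sum_{n\ge1}\frac{(-1)^{n+1}\sin n\beta\zeta}{\pi n\beta}=\frac{\zeta}{2\pi}.
\end{equation}
Hence for $W_3$ we have $o(\zeta)=-B\zeta/2\pi^2$, continued periodically. For $W_1$ and $W_2$ rotation symmetry gives $o=0$.

\subsection{Net charge at arbitrary magnetic field}
\label{subsec:net}

The charge density has a dipole tail, so the order of integration is part of the definition of the net charge. We integrate over transverse planes first, which mimics a periodic box with a fixed flux through each plane:
\begin{equation}
\label{defQ}
 Q=T\lim_{L\to\infty}\lim_{L_\perp\to\infty}
 \int\limits_{|x_3|<L,\ |x_\perp|<L_\perp}\!\!\!\!\!\! d^4x\,(j_0-j_0^\infty).
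\end{equation}
The superscript $\infty$ denotes the value at spatial infinity, that is, the density without the caloron at the same holonomy. For $SU(2)$ at $z=0$ one has $j_0^\infty=0$.

Consider first $W_3$. Its function $o$ has the same slope for all colors and $\sum_l\varphi_l=0$, so $W_3-W_3^\infty=O(r^{-3})$. Likewise $W_{1,2}=O(r^{-3})$. The integral $\mathcal W(x_3)=\int dx_0\,d^2x_\perp(W_3-W_3^\infty)$ thus converges and vanishes at $x_3\to\pm\infty$, and no flux escapes in the transverse directions. Equation (\ref{anomaly}) then gives
\begin{equation}
\label{line}
 \mathcal W(x_3)=2\int_{x_3'<x_3}d^4x'\,(q-\rho).
\end{equation}
The limit $x_3\to\infty$ shows that $\int\rho=\int q=k$, as expected from the index theorem. We define
\begin{equation}
 X_q=\frac1k\int d^4x\,x_3\,q,\qquad X_0=\frac1k\int d^4x\,x_3\,\rho .
\end{equation}
Both converge absolutely, since $q=O(r^{-6})$. Integration by parts gives $\int dx_3\,\mathcal W=2k(X_0-X_q)$, and multiplication by $-iT$ gives the first term of (\ref{main}). According to (\ref{line}), this charge is distributed along a string which stretches from the zero modes to the topological charge.

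The remainder $Q_{\rm gap}(z)$ is defined by (\ref{defQ}) with $-iR$ in place of $j_0$. By (\ref{far}) the tail of $R-R^\infty$ has three parts. The first is an odd term of order $r^{-2}$, which integrates to zero. The second is homogeneous of degree $-3$ with zero spherical average, so its integral outside a ball tends to a limit independent of $L$. The third is $O(r^{-4})$. Hence $Q_{\rm gap}(z)$ exists, has period $2\pi T$, and is analytic and bounded by a power of $B/T^2$ in the strip (\ref{strip}). Its $n$-th Fourier coefficient is therefore at most this power times $e^{-|n|\beta(\sqrt{2B}-T)}$.

It remains to show that the coefficient with $n=0$ vanishes. Averaging over $z$ removes the dependence of $o$ and $o^j$ on color, so the terms linear in $\varphi_l$ cancel. The averaged tails are $O(r^{-4})$, and we may integrate over $x$ at fixed $t$ with a smooth cutoff $f(\vec x)$ of radius $L$. The total derivative $\partial_3h$ gives zero at $L\to\infty$. For $I_0$ we use $\partial_zH=-2\pi_0$ and Duhamel's formula, which lead to
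\begin{multline}
\label{zeromean}
 \partial_z\Tr fe^{-tH}-t\int d^4x\,fI_0\\
 =\int_0^tdt'\,\Tr\left([\pi_0,e^{-t'H}]\,[f,e^{-(t-t')H}]\right).
\end{multline}
The first commutator contains a factor $F_{0j}=O(r^{-3})$ and the second a factor $\nabla f$, so the right-hand side is $O(1/L)$. The first term on the left averages to zero over $z$. Thus $Q_{\rm gap}$ has zero mean. Summing its Fourier series we obtain (\ref{gapbound}), and the same bound for $T\partial_zQ_{\rm gap}$.

\section{Charge fluctuations in a strong field}
\label{sec:fluct}

The connected contribution of the caloron to the squared charge is
\begin{equation}
\label{chi}
 \chi=T\frac{\partial Q}{\partial\mu}=-2T^2\,\partial_z\Tr(Px_3)-iT\partial_zQ_{\rm gap}.
\end{equation}
The first term has a definite sign. To see this we follow the calculation of the curvature in the Nahm transformation \cite{Nahm}, keeping in mind that $G$ now depends on the spin. From $\partial_z\D=-i$ and $\D^\dag P=0$ we have
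\begin{equation}
 \partial_zP=iPG\D^\dag-i\D GP,\qquad \D^\dag x_jP=-i\sigma_jP .
\end{equation}
Summing over orthonormal zero modes $\psi=(\psi_\up,\psi_\dn)$ we get
\begin{equation}
\label{dX}
 \partial_z\Tr(Px_3)=2\sum_\psi\left(\vev{\psi_\up|G_\up|\psi_\up}-\vev{\psi_\dn|G_\dn|\psi_\dn}\right).
\end{equation}
A second relation follows from the vanishing trace of the commutator of the $k\times k$ matrices $Px_1P$ and $Px_2P$. Since $Px_i(1-P)x_jP=P\sigma_iG\sigma_jP$, it reads
\begin{equation}
 0=\sum_\psi\left(\vev{\psi_\up|G_\dn|\psi_\up}-\vev{\psi_\dn|G_\up|\psi_\dn}\right).
\end{equation}
Subtracting twice this relation from (\ref{dX}) we arrive at
\begin{equation}
\label{nahm}
 \partial_z\Tr(Px_3)=2\,\Tr P\left(\frac1{H_\up}-\frac1{H_\up+2B}\right)>0 ,
\end{equation}
where the bracket acts on both spin components. At $B=0$ this becomes the familiar statement that the trace of the Nahm data is locally constant.

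The inequality can be made quantitative in terms of $b=\max_x\|\vec\sigma\cdot\vec F\|$. For a normalized zero mode (\ref{squares}) gives $\vev{H_\up}\le\vev{\Delta}=2\vev{\vec\sigma\cdot\vec F}\le2b$. The bracket in (\ref{nahm}) is a convex decreasing function of $H_\up$, so by Jensen's inequality its expectation value is at least $B/[2b(b+B)]$. Therefore
\begin{equation}
\label{chibound}
 \chi\le-\frac{2kT^2B}{b\,(b+B)}+K\,(B/T^2)^p\,e^{-\sqrt{2B}/T}.
\end{equation}
For every caloron in our class, $\chi$ is strictly negative at all sufficiently large $B$. The disconnected contribution $Q^2$ is never positive, so the sum $\chi+Q^2$ is negative as well. This sum is what a caloron contributes to the variance of the charge in a dilute gas at fixed holonomy. Its sign is the same for all orientations.

For $k=1$ we can say more. The lower component of $\Delta'\psi=0$ is $(H_\dn+2F_3)\psi_\dn=2(F_1+iF_2)\psi_\up$, and the upper one is $(cc^\dag+a^\dag a)\psi_\up=2(F_1-iF_2)\psi_\dn$. For $B>b$ they imply
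\begin{equation}
\label{small}
 \|\psi_\dn\|\le\frac{b}{B-b},\qquad \|c^\dag\psi_\up\|^2\le\frac{2b^2}{B-b}.
\end{equation}
The variance of $x_3$ in the zero mode is $\vev{x_3(1-P)x_3}=\vev{G}$, so (\ref{dX}) can be written as $\partial_zX_0=2\,{\rm Var}\,x_3-4\vev{\psi_\dn|G_\dn|\psi_\dn}$. The last term is $O(B^{-3})$ by (\ref{small}). We conclude that
\begin{align}
\label{chivar}
 \chi&=-4T^2\,{\rm Var}\,x_3+O(B^{-3}),\nonumber\\
 \chi+Q^2&=-4T^2\int d^4x\,(x_3-X_q)^2\rho+O(B^{-3}).
\end{align}

\section{Calorons of unit topological charge}
\label{sec:unit}

\subsection{The limit of strong magnetic field}
\label{subsec:strong}

Let $w=x_1+ix_2$. The operator $c^\dag$ acts separately on each cylinder $w={\rm const}$ and does not contain $B$. Suppose that on the cylinder $w=w_*$ it has a normalizable zero mode $\Phi(x_0,x_3)$. We will construct one in the next Subsection. Here we show that the four-dimensional zero mode takes the longitudinal profile of $\Phi$ as $B\to\infty$.

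We first need to know that $w_*$ and $\Phi$ are unique. This is the simplest case of the correspondence between the spectral curves of a caloron and of its Nahm data \cite{spectral}, and it has a short direct proof. Call a smooth decaying spinor $\eta$ closed if $a\eta_\up=c\eta_\dn$, and define
\begin{equation}
 \ell(\eta)=\int dx_0\,dx_3\,\Phi^\dag\eta_\up\big|_{w=w_*}.
\end{equation}
For closed $\eta$ the lower component of $\D^\dag\eta$ vanishes, so $\eta=P\eta+(c\lambda,a\lambda)$ for some $\lambda$. Since $c^\dag\Phi=0$, this gives
\begin{equation}
\label{ell}
 \ell(\eta)=\ell(\psi)\,\vev{\psi|\eta}.
\end{equation}

There is a closed $\eta$ with $\ell(\eta)\ne0$. Because $[a,c]=0$, the equation $au=0$ has local solutions with any prescribed value at a point \cite{DK}. We multiply one by a narrow bump function of $(x_0,x_3)$ and by a cutoff in $w$ equal to one near $w_*$. This gives a compactly supported $u$ with $\ell((u,0))\ne0$ and $au=(w-w_*)u'$, where $u'$ is smooth. Since $w$ commutes with $a$ and $c$, the spinor
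\begin{equation}
 \eta=(u,0)-(w-w_*)\,(a^\dag G_\dn u',\,-c^\dag G_\dn u')
\end{equation}
is closed and has the same value of $\ell$. By (\ref{ell}), $\ell(\psi)\ne0$ for every nonzero $\Phi$, so $\Phi$ is unique up to a factor. Applying (\ref{ell}) to $\eta=(w-w_*)\psi$ gives $w_*=\vev{\psi|w|\psi}$, so $w_*$ is unique too.

On each cylinder $cc^\dag=\pi_0^2+\pi_3^2-F_3$ has essential spectrum above $\delta^2/2$. In a transverse radial gauge, $c^\dag$ changes by $O(|w-w'|)$ in norm between two cylinders. By uniqueness the bottom of the spectrum of $cc^\dag$ is positive for $w\neq w_*$. It is continuous in $w$ and stays positive at infinity, so for any $\epsilon>0$ it is bounded away from zero on $|w-w_*|\ge\epsilon$. By (\ref{small}) the weight of $\psi$ in that region tends to zero as $B\to\infty$.

For $|w-w_*|<\epsilon$ we compare with $c^\dag(w_*)$, which has a gap above $\Phi$. The part of $\psi_\up$ orthogonal to $\Phi$ has squared norm $O(\|c^\dag\psi_\up\|^2+\epsilon^2)$. Taking $B\to\infty$ and then $\epsilon\to0$ we find
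\begin{equation}
\label{limit}
 \int dx_0\,d^2x_\perp\,\rho\ \longrightarrow\ \rho_\infty(x_3)=\frac{\int dx_0\,|\Phi|^2}{\|\Phi\|^2}
\end{equation}
in $L^1$. The uniform decay which follows from (\ref{agmon}) implies that all moments converge as well.

\subsection{Profile of the zero mode and the saturation value of the charge}
\label{subsec:profile}

We now find $\Phi$ from the ADHM--Nahm construction \cite{KvB,KvBN}, which we write in complex form. The points $s_l=-v_l$ divide a circle of length $2\pi T$ into intervals of lengths $2\pi T\nu_m$. On the $m$-th interval the Nahm data $\vec y(s)$ equal the position $\vec y_m$ of the $m$-th monopole. We put
\begin{gather}
 Y_1=\partial_s-ix_0+y_3(s)-x_3,\quad Y_2=y_1(s)+iy_2(s)-w,\nonumber\\
 \Lambda_1=(Y_1,Y_2,J)^T,\qquad \Lambda_2=(-Y_2^\dag,Y_1^\dag,I^\dag)^T,
\end{gather}
where $I$ and $J$ are independent of $x$ and supported at the $s_l$. The ADHM constraints are $\Lambda_i^\dag\Lambda_j=\delta_{ij}\hat f^{-1}$, with
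\begin{equation}
\label{fhat}
 \hat f^{-1}=-(\partial_s-ix_0)^2+|\vec x-\vec y(s)|^2+\sum_ld_l\,\delta(s-s_l).
\end{equation}
Here $d_l$ is the distance between the monopoles of the two intervals which meet at $s_l$. The gauge field is $A_\mu=iV^\dag\partial_\mu V$, where $V^\dag V=1$ and $VV^\dag=1-\sum_i\Lambda_i\hat f\Lambda_i^\dag$. It is periodic if $V(x_0+\beta)=e^{i\beta s}V(x_0)$.

Let $\vec y_*$ be the monopole whose interval contains $s_*=\pi T+z$. On the cylinder through $\vec y_*$ we define $\xi=x_3-y_{*3}$ and
\begin{equation}
 \Phi=e^{izx_0}V^\dag e,\qquad e=(0,\delta(s-s_*),0)^T .
\end{equation}
This function is antiperiodic, and it is regular because $V$ is smooth in $s$ inside each interval. With $\partial=\partial_3-i\partial_0$ we have $\partial\Lambda_2=0$ and $V^\dag\Lambda_i=0$. Hence
\begin{equation}
 ic^\dag\Phi=e^{izx_0}V^\dag\partial(VV^\dag)e=-e^{izx_0}V^\dag(\partial\Lambda_1)\hat f\Lambda_1^\dag e .
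\end{equation}
This vanishes, because $\Lambda_1^\dag e=Y_2^\dag\delta(s-s_*)=0$ on our cylinder. For the same reason $|\Phi|^2=(1-Y_1^\dag\hat fY_1)(s_*,s_*)$.

To evaluate this we write $\hat f(s,s')=e^{ix_0(s-s')}g(s,s')$, so that
\begin{equation}
 |\Phi|^2=\left[\delta(s-s')-(\partial_s+\xi)(\partial_{s'}+\xi)g\right]_{s=s'=s_*}.
\end{equation}
Near $s_*$ we have $g=-\theta(s-s')\sinh[\xi(s-s')]/\xi+g_h$, where $g_h$ solves the homogeneous equation. The first term exactly cancels the delta function. We find $g_h$ with transfer matrices, as in \cite{BvB}. The vector $(g,\partial_sg)^T$ is carried over a length $\lambda$ of the $m$-th interval and across $s_l$ by
\begin{equation}
 \mathsf T_m(\lambda)=\begin{pmatrix}\cosh r_m\lambda&\frac{\sinh r_m\lambda}{r_m}\\ r_m\sinh r_m\lambda&\cosh r_m\lambda\end{pmatrix},\quad
 \mathsf J_l=\begin{pmatrix}1&0\\ d_l&1\end{pmatrix},
\end{equation}
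where $r_m=|\vec x-\vec y_m|$. Let $\M$ be their ordered product once around the circle, starting from $s_*$, and let $C=\frac12\tr\M>1$. The condition $g(s+2\pi T,s')=\omega\,g(s,s')$, with $\omega=e^{-2\pi iTx_0}$, gives
\begin{gather}
 (g_h,\partial_sg_h)^T=\mathsf T_*(s-s_*)\,\mathsf N\,\mathsf T_*(s_*-s')\,(0,1)^T,\nonumber\\
 \mathsf N=(\M-\omega)^{-1}\M=1-\frac{2C-\M-\omega}{2(C-\cos2\pi Tx_0)} .
\end{gather}
Here we used $\det\M=1$. The two derivatives give $|\Phi|^2=(\xi,1)\,\mathsf N\,(1,-\xi)^T$, in which multiples of the unit matrix drop out. Thus
\begin{equation}
\label{Phi}
 |\Phi|^2=\frac{(\xi,1)\,\M\,(1,-\xi)^T}{2(C-\cos2\pi Tx_0)} .
\end{equation}

This is not identically zero, since $\M_{21}>0$ at $\xi=0$. It is also integrable. The vectors $(1,-\xi)^T$ and $(\xi,1)$ are right and left eigenvectors of $\mathsf T_*(\lambda)$, with eigenvalues $e^{-\xi\lambda}$ and $e^{\xi\lambda}$, while $C$ grows at least as $e^{2\pi T|\xi|}$. So (\ref{Phi}) is bounded by a polynomial times $e^{-2\delta|\xi|}$. Integrating over $x_0$ we obtain
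\begin{equation}
\label{profile}
 \rho_\infty(\xi)\propto\frac{(\xi,1)\,\M\,(1,-\xi)^T}{\sqrt{C^2-1}} .
\end{equation}

The topological charge density is $q=-\frac1{16\pi^2}\partial_\mu^2\partial_\nu^2\ln(C-\cos2\pi Tx_0)$ \cite{KvBN}, so its first moment is a surface term. At large distance the logarithm equals $2\pi T\sum_m\nu_mr_m+{\rm const}+O(1/r)$. Since $\nabla^2\nabla^2r=-8\pi\delta^3(\vec x)$, we get $X_q=\sum_m\nu_my_{m3}$. Combining (\ref{main}), (\ref{chivar}) and (\ref{limit}), we find that the charge and its variance saturate at $B\to\infty$:
\begin{align}
\label{sat}
 Q_\infty&=2iT\Big[\sum_m\nu_m(y_{m3}-y_{*3})-\vev{\xi}\Big],\nonumber\\
 \chi_\infty&=-4T^2\left(\vev{\xi^2}-\vev{\xi}^2\right).
\end{align}
The averages are taken with the weight (\ref{profile}). This holds for any $N$, size and orientation of the caloron.

For $SU(2)$ at $\mu=0$ there is a monopole $M$ with an interval of length $v$ and a twisted monopole $L$ with an interval of length $\bar v=2\pi T-v$. The point $s_*$ is the middle of the latter. Let $d$ be the length of $\vec y_M-\vec y_L$, let $\theta$ be its angle with the magnetic field, and let $r^2=d^2-2d\xi\cos\theta+\xi^2$. Multiplying the matrices gives
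\begin{gather}
\label{su2}
 Q_\infty=\frac{ivd\cos\theta}{\pi}-2iT\vev{\xi},\\
 \rho_\infty\propto\frac{\cosh vr+(d-\xi\cos\theta)\,r^{-1}\sinh vr}{\sqrt{C^2-1}},\nonumber
\end{gather}
where
\begin{align}
 C={}&\cosh vr\cosh\bar v\xi+\frac{r^2+\xi^2+d^2}{2r\xi}\sinh vr\sinh\bar v\xi\nonumber\\
 &+\frac dr\sinh vr\cosh\bar v\xi+\frac d\xi\cosh vr\sinh\bar v\xi .
\end{align}
For $\theta=\pi/2$ the profile is even and $Q_\infty=0$.

\subsection{Well separated monopoles}
\label{subsec:large}

Let us expand (\ref{su2}) at large $d$. We have $\sqrt{C^2-1}\ge C-1\ge d\cosh vr\,\sinh(\bar v\xi)/\xi$, so $d$ times the ratio in (\ref{su2}) never exceeds $2\xi/\sinh\bar v\xi$. We can therefore expand under the integral:
\begin{multline}
 \rho_\infty\propto\frac{\xi}{\sinh\bar v\xi}\Big[1-\frac{\xi\coth\bar v\xi}{d}
 -\frac{\xi^2\coth\bar v\xi}{2d^2}\cos\theta\\
 +\frac{\mbox{even in }\xi}{d^2}+O(d^{-3})\Big].
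\end{multline}
For the weight $\xi/\sinh\bar v\xi$ one has $\vev{\xi^2}=\pi^2/2\bar v^2$ and, by parts, $\vev{\xi^3\coth\bar v\xi}=4\vev{\xi^2}/\bar v$. This gives
\begin{align}
\label{larged}
 Q_\infty&=i\cos\theta\left(\frac{vd}{\pi}+\frac{2\pi^2T}{\bar v^3d^2}\right)+O(d^{-3}),\nonumber\\
 \chi_\infty&=-\frac{2\pi^2T^2}{\bar v^2}+O(d^{-1}).
\end{align}

The term proportional to $d$ can also be found at any fixed $B$. Outside the cores the field has the form (\ref{asym}), with $\varphi_{1,2}=\pm\varphi$ and $\varphi=\frac1{2r_L}-\frac1{2r_M}$. Near each core it tends to that of a single BPS monopole \cite{KvB,KvBN}.

The gap of $H_\up$ stays open as $d\to\infty$. Otherwise, by the estimate (\ref{agmon}) applied to $H_\up$, its lowest eigenfunction would keep a finite weight near one of the cores. A subsequence would then converge to a zero mode of $H_\up$ for a single monopole, which the argument of Subsection \ref{subsec:gap} excludes. Hence $j_0$ is bounded, and (\ref{far}) holds, uniformly in $d$.

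By (\ref{jC}) and (\ref{const}), the density for one color in a constant potential is
\begin{equation}
 n(\zeta,B)=\frac i\pi\int_0^\infty dt\,B\coth tB\;S(t,\zeta).
\end{equation}
To first order in the field strength, $I_0$ changes by $F_3\,\partial_BI_0$. Its other linear terms are forbidden by rotations around the $x_3$ axis and by the reflection $x_3\to-x_3$. Moreover $\partial_3h=-F_3\,\partial_\zeta h=-F_3\,tI_0$. Inserting both into (\ref{jC}) shows that $j_0$ changes by $F_3\,\partial_Bn$. Since $n$ is odd in $\zeta$, the sum over the two colors is
\begin{equation}
 j_0=-2\,\partial_Bn(v/2+\varphi,B)\,\partial_3\varphi+O(\varepsilon).
\end{equation}

The first term is a total derivative with respect to $x_3$, and $\int d^2x_\perp\varphi\to\mp\pi d\cos\theta$ at $x_3\to\pm\infty$. The cores contribute $O(1)$. The error $\varepsilon$ is $O(r_M^{-3}+r_L^{-3})$ out to distances of order $d$ and $O(d/|\vec x|^4)$ beyond, so its integral is $O(\ln d)$. We obtain
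\begin{multline}
\label{allB}
 Q=4id\cos\theta\int_0^\infty dt\left(\coth tB-\frac{tB}{\sinh^2tB}\right)S(t,v/2)\\
 +O(\ln d).
\end{multline}

The bracket increases from $0$ to $1$. The function $S(t,v/2)$ is positive, since it is proportional to the $\zeta$-derivative of $\sum_ne^{-tp_n^2}$, which increases on $0<\zeta<\pi T$. The coefficient of $id\cos\theta$ therefore grows strictly with $B$. By (\ref{intS}) it tends to $v/\pi$, which confirms (\ref{larged}) without the use of the anomaly. At small $B$ the bracket is $2tB/3$, and the leading term of (\ref{allB}) becomes
\begin{equation}
\label{weak}
 \frac{2i}{3}\,BTd\cos\theta\sum_n\frac{{\rm sign}\,p_n}{p_n^2}
 \ \stackrel{v=\pi T}{=}\ \frac{8i\,\mathcal G}{3\pi^2}\,\frac{Bd}{T}\cos\theta ,
\end{equation}
where $\mathcal G\approx0.916$ is Catalan's constant.

\subsection{A comparison with lattice data}
\label{subsec:lattice}

The caloron of \cite{BBS} has $v=\pi T$ and, in lattice units, $\beta=4$ and $d=8$. For a field along its axis, (\ref{weak}) gives $|Q|\approx7.9\,B$. The fit reported there for $B<0.2$ is $(8\pm2)B$. For the saturation value, the two terms in (\ref{larged}) give $2$ and $1/2\pi\approx0.16$. For a perpendicular field the charge found in \cite{BBS} is close to zero, in agreement with (\ref{su2}) and (\ref{allB}). This is not a precision test. The separation $d=2\beta$ is only moderately large, the lattice has a finite volume and quark mass, and the fit range extends beyond the linear regime $B\ll(\pi T/2)^2$.

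At $v=\pi T$ and to leading order in each term, (\ref{larged}) gives
\begin{equation}
 \chi_\infty+Q_\infty^2\approx-2-(Td\cos\theta)^2 .
\end{equation}
For $d=2\beta$ and isotropic orientations the second term averages to $-4/3$. In a strong field the connected diagram, which was not included in the caloron gas estimate of \cite{BBS}, is thus at least as important as the disconnected one. Unlike the latter, it survives for a perpendicular field.

These numbers compare a caloron with the caloron-free background at the same $B$. The fluctuations of that background grow with $B$ through the Landau degeneracy. There is therefore no conflict with the increase of the total fluctuations seen in lattice QCD \cite{Ding}.

\section{Conclusions}
\label{sec:concl}

We have extended charge catalysis from commuting uniform fields to non-Abelian self-dual ones. Up to an exponentially small remainder, the charge induced on a caloron is fixed by the axial anomaly and measures the displacement of the quark zero modes from the center of the topological charge. In a strong field the connected and disconnected diagrams both lower the fluctuations of charge. For unit topological charge the saturation suggested by the lattice data does occur, at the value (\ref{sat}). For large $SU(2)$ calorons the whole crossover from linear growth to saturation is given by (\ref{allB}).

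Our results concern massless quarks in a fixed self-dual background. We have not found $X_0$ in closed form when both $B$ and the caloron size are finite, nor the rate at which it reaches its limit. We have also not integrated over the holonomy or over non-self-dual fluctuations of the gauge field. The relation (\ref{main}) needs only the topological charge density and the zero modes, so it can be tested on the lattice at a much lower cost than the local quark propagator.

\end{document}
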